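\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\D}{\mathbf{D}(\tilde\theta)}

\title{Asymptotic covariance of designs under long-range dependence:\\
a correction and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the main theorem of Dette, Leonenko, Pepelyshev and Zhigljavsky
[\emph{Bernoulli} \textbf{15} (2009) 1036--1056], which concerns the covariance matrix of the least-squares estimate when correlations decay like $t^{-\alpha}$, $0<\alpha\le1$. The theorem is false as stated: for $\alpha<1$ its limit is too large in every non-degenerate model, and for $\alpha=1$ its normalization can be wrong. We prove a corrected theorem for all the correlation families considered there, under weaker assumptions. The proof rests on an elementary quadrature bound and an integration by parts. It yields the original statement, remainder included, in every case in which that statement is true.
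\end{abstract}

\section{Introduction}

Suppose that $N$ observations are taken at points of an interval $[-T,T]$ from the model
\begin{equation}\label{model}
y(t)=\theta_1f_1(t)+\cdots+\theta_pf_p(t)+\varepsilon(t),
\end{equation}
with given regression functions $f=(f_1,\ldots,f_p)^\top$ and centred errors $\varepsilon(t)$. Choices of the points are compared through the covariance matrix of an estimate of $\theta$ (see Pukelsheim (1993)). When the errors are correlated, this matrix is usually replaced by a large-sample approximation. Sacks and Ylvisaker (1966) kept the error process fixed as $N$ grows. Bickel and Herzberg (1979) let the range of the correlation shrink like $1/N$. For integrable correlation functions they obtained a limit which is local, that is, a single integral of a function of the design density.

Dette, Leonenko, Pepelyshev and Zhigljavsky (2009), cited below as DLPZ, studied the second scheme for correlations decaying like $t^{-\alpha}$, $0<\alpha\le1$. Their main result (Theorem~1 there, formula \eqref{printed} below) asserts that the limit is again local.

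The aim of this paper is a simple proof of that result, as far as one can exist. \emph{The theorem cannot be proved as printed, because it is false.} A counterexample is provided by the sample mean of equally spaced observations (Section~\ref{sec:one}). We therefore prove a corrected theorem, which covers all the cases of the original. For $\alpha<1$ the local matrix is replaced by a double integral with kernel $|s-t|^{-\alpha}$. For $\alpha=1$ the matrix of DLPZ is right, but one of their normalizing sequences has to be changed. The remainder they claim is established in all cases but one, where we show that it fails.

The proof has two short steps. Rescaling a correlation function does not change its total variation, so the covariance sum can be replaced by an integral with an error bound that does not depend on the scale. After an integration by parts, the correlation function enters this integral only through its primitive, and bounded convergence applies. No truncation of lags, Taylor expansion or spectral representation is needed, and $\alpha=1$ is handled together with $\alpha<1$.

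The ingredients are known, and so is the form of the corrected limit. Double integrals of this kind appear for polynomial regression at equally spaced points in Yajima (1988); see also Yajima (1991). Zhigljavsky, Dette and Pepelyshev (2010) and Dette, Pepelyshev and Zhigljavsky (2013) use them as design criteria, obtaining the singular kernel as a limit of rescaled covariance kernels. The closest method we know is that of Maini (2024), who computes asymptotic covariances of integrals of stationary fields from cross covariograms and the regular variation of the integrated covariance function. Our second step is a one-dimensional, weighted form of that idea. The quadrature bound is a case of Koksma's inequality (Kuipers and Niederreiter (1974), Chapter~2), and Lemma~\ref{lem1} contains a monotone case of Karamata's theorem (Bingham, Goldie and Teugels (1987), Chapter~1). Both are proved below. We are not aware of an earlier correction of the theorem of DLPZ.

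Section~\ref{sec2} fixes the setting, and Section~\ref{sec3} contains the corrected theorem and its proof. Section~\ref{sec4} gives the counterexamples and determines exactly when the printed formula holds.

\section{Designs for dependent observations}\label{sec2}

The setting is that of DLPZ. We assume throughout that
\begin{itemize}
\item[(C1)] the functions $f_1,\ldots,f_p$ are linearly independent and Lipschitz on $[-T,T]$.
\end{itemize}
The design points are generated by a continuous function $a\colon[0,1]\to[-T,T]$ through
\[
t_i=a(u_i),\qquad u_i=\frac{i-1}{N-1},\qquad i=1,\ldots,N,
\]
where
\begin{itemize}
\item[(C2)] $a$ is twice differentiable on $(0,1)$, with $1/M\le a'\le M$ and $|a''|\le M$ for some $M<\infty$.
\end{itemize}
Thus $a$ is the quantile function of the design density $\phi=1/(a'\circ a^{-1})$. This density is Lipschitz on $(a(0),a(1))$, and we set it equal to zero elsewhere. The matrix
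\[
W=\int_0^1f(a(u))f(a(u))^\top\dd u=\int f(t)f(t)^\top\phi(t)\dd t
\]
is assumed to be non-singular. This is implicit in DLPZ and follows from (C1) if $a$ is onto.

The errors have covariance matrix $\sigma^2\Sigma$, where
\[
\Sigma_{ij}=\gamma\rho\bigl(N(t_i-t_j)\bigr)+(1-\gamma)\delta_{ij},\qquad 0\le\gamma\le1,
\]
and $\rho$ is a correlation function. In particular, $\rho$ is even and $|\rho|\le\rho(0)=1$. If $X$ is the matrix with rows $f(t_i)^\top$, the ordinary least-squares estimate $\tilde\theta$ has covariance matrix
\begin{equation}\label{lse}
\D=\sigma^2(X^\top X)^{-1}X^\top\Sigma X(X^\top X)^{-1}.
\end{equation}
The regularity condition imposed on $\rho$ by DLPZ is
\begin{itemize}
\item[(C3)] $\rho$ has a bounded derivative on $(0,\infty)$, and $\rho'(t)\le0$ for large $t$.
\end{itemize}
We need only the following consequence of it:
\begin{itemize}
\item[(C3$'$)] $\rho$ has bounded variation on $\mathbb R$ and is non-increasing for large $t$.
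\end{itemize}

We say that $\rho$ is in the \emph{SVF family} with index $\alpha\in(0,1]$ if $\int_0^\infty|\rho|=\infty$ and $\rho(t)=L(t)t^{-\alpha}$ for large $t$. Here $L$ is positive and slowly varying, that is, $L(ht)/L(t)\to1$ as $t\to\infty$ for every $h>0$. DLPZ also require $\rho(t)=O(t^{-\alpha})$; we mention this bound whenever it is used. The letter $C$ denotes constants which do not depend on $N$ or on the variables of integration.

\section{Main results}\label{sec3}

Two parametric families are considered besides the SVF family, both with $0<\alpha\le1$. The \emph{Cauchy family} consists of the functions
\[
\rho(t)=(1+|t|^\beta)^{-\alpha/\beta},\qquad\beta>0,
\]
and the \emph{Mittag-Leffler family} of the functions
\[
\rho(t)=E_{\nu,\beta}(-|t|^\alpha),\qquad
E_{\nu,\beta}(-x)=\Gamma(\beta)\sum_{k=0}^\infty\frac{(-x)^k}{\Gamma(\nu k+\beta)},\qquad 0<\nu\le1,\quad\beta\ge\nu .
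\]
We quote two classical facts about $E_{\nu,\beta}(-x)$ for these parameters. It is completely monotone on $[0,\infty)$ (Schneider (1996)), and it equals $\Gamma(\beta)/(\Gamma(\beta-\nu)x)+O(x^{-2})$ as $x\to\infty$, where $1/\Gamma(0)=0$ (Podlubny (1999), Theorem~1.4). Hence in both families $\rho$ is non-negative, satisfies (C3$'$), and has the expansion
\begin{equation}\label{tail}
\rho(t)=ct^{-\alpha}+O(t^{-\alpha-\delta}),\qquad t\to\infty .
\end{equation}
Here $c=1$, $\delta=\beta$ in the Cauchy family, and $c=\Gamma(\beta)/\Gamma(\beta-\nu)$, $\delta=\alpha$ in the Mittag-Leffler family. For the SVF family we put $c=1$. Let
\[
\kappa=\begin{cases}c/(1-\alpha),&\alpha<1,\\ c,&\alpha=1,\end{cases}
\qquad\qquad
d_\alpha(N)=\begin{cases}L(N)N^{1-\alpha},&\alpha<1,\\ L(N)\ln N,&\alpha=1,\end{cases}
\]
where the factor $L(N)$ is omitted for the two parametric families.

Under (C1)--(C3), Theorem~1 of DLPZ claims for all three families that
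\begin{equation}\label{printed}
\frac{N}{\sigma^2d_\alpha(N)}\D=2\gamma W^{-1}R_\alpha W^{-1}+O\bigl(1/d_\alpha(N)\bigr),
\end{equation}
where
\[
R_\alpha=\kappa\int_0^1\frac{f(a(u))f(a(u))^\top}{a'(u)^\alpha}\dd u
=\kappa\int f(t)f(t)^\top\phi(t)^{1+\alpha}\dd t .
\]
(They print $\sigma^2$ in the numerator, which is a misprint in view of \eqref{lse}. Their additional hypothesis $\int_0^1a'(u)^{-\alpha}\dd u<\infty$ follows from (C2).)

Our analysis is based on the primitive
\[
m(x)=\int_0^x\rho(t)\dd t .
\]
We normalize by $d(N)=d_\alpha(N)$, except in the SVF family with $\alpha=1$, where we take $d(N)=m(N)$. In all cases $d(N)=O(N)$. The sharper form of the remainder will be obtained under the condition
\begin{itemize}
\item[(R)] either $\alpha=1$ and $\rho(t)=O(1/t)$, or $\rho$ is in a parametric family with $\alpha+\delta>1$.
\end{itemize}

\begin{lemma}\label{lem1}
Let $\rho$ belong to one of the three families and satisfy \textup{(C3$'$)}. Then $d(N)\to\infty$ and
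\begin{equation}\label{mlim}
m(Nh)/d(N)\to\kappa h^{1-\alpha},\qquad h>0,
\end{equation}
the left-hand side being bounded uniformly for $h\in(0,2T]$ and large $N$. If \textup{(R)} holds, then
\begin{equation}\label{mrate}
|m(Nh)-\kappa d(N)h^{1-\alpha}|\le C(1+|\ln h|),\qquad h>0.
\end{equation}
\end{lemma}

\begin{proof}
In a parametric family with $\alpha<1$, integration of \eqref{tail} gives $m(x)=\kappa x^{1-\alpha}+o(x^{1-\alpha})$, and so \eqref{mlim}. If also $\alpha+\delta>1$, then $\rho(t)-ct^{-\alpha}$ is integrable on $(0,\infty)$. Hence $m(x)-\kappa x^{1-\alpha}$ is bounded, which gives \eqref{mrate}.

If $\alpha=1$, then $m(N)=\kappa d(N)+O(1)$, by \eqref{tail} or by the definition of $d(N)$. If also $|\rho(t)|\le C/t$, as is the case in the parametric families, then $|m(Nh)-m(N)|\le C|\ln h|$. This gives \eqref{mrate}, and hence \eqref{mlim}.

In the SVF family, $\rho$ is eventually positive, $m(x)\to\infty$, and $\rho(ht)\sim h^{-\alpha}\rho(t)$. Therefore
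\begin{equation}\label{rv}
m(Nh)=h\int_0^N\rho(ht)\dd t\sim h^{1-\alpha}m(N).
\end{equation}
For $\alpha=1$ this is \eqref{mlim}. For $\alpha<1$ we have $d(N)=N\rho(N)$, and
\[
\frac{m(2N)-m(N)}{d(N)}=\int_1^2\frac{\rho(Ny)}{\rho(N)}\dd y\to\frac{2^{1-\alpha}-1}{1-\alpha},
\]
because the integrand lies in $[0,1]$ for large $N$. By \eqref{rv}, the numerator on the left is equivalent to $(2^{1-\alpha}-1)m(N)$. Hence $m(N)\sim\kappa d(N)$, so $d(N)\to\infty$ and \eqref{mlim} follows.

Finally, $\rho$ is eventually non-negative in every family. Thus $|m(Nh)|\le m(2TN)+C=O(d(N))$ for $h\le2T$.
\end{proof}

The model and the design enter through the function $g=f\phi$, extended by zero to $\mathbb R$, and its symmetrized autocorrelation
\[
A(h)=\frac12\int\bigl(g(s)g(s+h)^\top+g(s+h)g(s)^\top\bigr)\dd s .
\]
Each component $g_k$ is bounded, compactly supported, and Lipschitz apart from at most two jumps. Hence $\int|g_k(s+h)-g_k(s+h')|\dd s\le C|h-h'|$, so that $A$ is Lipschitz. Also $A(h)=0$ for $h\ge2T$. For an even, locally integrable function $K$, the substitution $t=s+h$ gives
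\begin{equation}\label{lag}
\iint g(s)g(t)^\top K(s-t)\dd s\dd t=2\int_0^{2T}K(h)A(h)\dd h .
\end{equation}

\begin{lemma}\label{lem2}
If \textup{(C1)} and \textup{(C2)} hold and $\rho$ has bounded variation, then
\[
\frac{X^\top X}{N}=W+O(1/N),\qquad
\frac{X^\top\Sigma X}{N}=-2\gamma\int_0^{2T}m(Nh)A'(h)\dd h+O(1).
\]
\end{lemma}

\begin{proof}
The point $u_i$ lies in $[(i-1)/N,i/N]$. On this cell a function $\psi$ differs from $\psi(u_i)$ by at most its variation over the cell. Summing over the cells, we obtain
\begin{equation}\label{koksma}
\Bigl|\frac1N\sum_{i=1}^N\psi(u_i)-\int_0^1\psi(u)\dd u\Bigr|\le\frac{V(\psi)}{N},
\end{equation}
where $V(\psi)$ is the total variation on $[0,1]$. The choice $\psi=(f_kf_l)\circ a$ proves the first assertion.

Next let $\psi_N(u,v)=f_k(a(u))f_l(a(v))\rho\bigl(N(a(u)-a(v))\bigr)$. A monotone substitution does not increase variation, and $V(\psi\chi)\le V(\psi)\sup|\chi|+V(\chi)\sup|\psi|$. So the variation of $\psi_N$ in either variable is bounded uniformly in the other variable \emph{and in $N$}. Applying \eqref{koksma} first in $u$ and then in $v$ gives
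\[
\frac1{N^2}\sum_{i,j=1}^N\psi_N(u_i,u_j)=\int_0^1\!\!\int_0^1\psi_N(u,v)\dd u\dd v+O(1/N).
\]
Multiply by $\gamma N$ and substitute $s=a(u)$, $t=a(v)$. Since the white noise contributes $(1-\gamma)X^\top X/N=O(1)$, it follows from \eqref{lag} that
\[
\frac{X^\top\Sigma X}{N}=2\gamma\int_0^{2T}N\rho(Nh)A(h)\dd h+O(1).
\]
Now integrate by parts. The boundary terms vanish because $m(0)=0$ and $A(2T)=0$.
\end{proof}

\begin{theorem}\label{thm1}
Let $\rho$ belong to the Cauchy, Mittag-Leffler or SVF family, and assume \textup{(C1)}, \textup{(C2)} and \textup{(C3$'$)}. Then
\begin{equation}\label{main}
\frac{N}{\sigma^2d(N)}\D=2\gamma W^{-1}R^*_\alpha W^{-1}+o(1),
\end{equation}
where $R_1^*=R_1$ and
\[
R^*_\alpha=\frac c2\iint\frac{f(s)f(t)^\top}{|s-t|^\alpha}\,\phi(s)\phi(t)\dd s\dd t,\qquad0<\alpha<1.
\]
Under \textup{(R)} the remainder in \eqref{main} is $O(1/d(N))$.
\end{theorem}

\begin{proof}
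Since $A'$ is bounded, the two lemmas and bounded convergence give
\begin{equation}\label{unified}
\frac{X^\top\Sigma X}{Nd(N)}\to2\gamma B,\qquad B=-\kappa\int_0^{2T}h^{1-\alpha}A'(h)\dd h .
\end{equation}
Under (R) the error is $O(1/d(N))$, by \eqref{mrate} and the integrability of $|\ln h|$ on $(0,2T)$. If $\alpha=1$, then $B=\kappa A(0)=R_1$. If $\alpha<1$, integration by parts and \eqref{lag} give $B=c\int_0^{2T}h^{-\alpha}A(h)\dd h=R_\alpha^*$. It remains to insert \eqref{unified} and $(X^\top X/N)^{-1}=W^{-1}+O(1/N)$ into \eqref{lse}, and to recall that $d(N)=O(N)$.
\end{proof}

Under the hypotheses of DLPZ, condition (R) holds in every case except the SVF family with $\alpha<1$. For $\alpha=1$ this is their bound $\rho(t)=O(1/t)$. In the parametric families, (C3) implies $1-\rho(t)=O(t)$ as $t\downarrow0$. This forces $\delta=\beta\ge1$ in the Cauchy family and $\alpha=1$ in the Mittag-Leffler family. In the excepted case the remainder $O(1/d(N))$ is false in general, as Section~\ref{sec:svf} shows.

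Theorem~\ref{thm1} also covers the members of the parametric families which (C3) excludes. Moreover, (C1) and (C2) were used only to ensure that $f$ and $\phi$ have bounded variation and that $a$ is the quantile function of $\phi$. The theorem therefore extends to densities of bounded variation which vanish on subintervals.

Formula \eqref{unified} shows why $\alpha=1$ is special. Only then is the weight $h^{1-\alpha}$ constant, so that the integral collapses to the local quantity $A(0)$. The argument of DLPZ for $\alpha<1$ breaks down in the proof of their Lemma~2. There the lags $k\ge r_N$, for a sequence $r_N=o(N^{(1-\alpha)/3})$, are discarded on the ground that $\sum_{k\ge r_N}\rho(k/M)=o(N^{1-\alpha})$. This series diverges. The retained lags contribute only $O(r_N^{1-\alpha})$ to $X^\top\Sigma X/N$, so the discarded ones carry the whole limit.

\section{Examples}\label{sec4}

In Sections~\ref{sec:one} and~\ref{sec:svf} we take $T=1/2$, $\gamma=1$ and, unless stated otherwise, the equally spaced design $a(u)=u-1/2$. Every function $\rho$ used there is even, continuous, convex on $(0,\infty)$, and decreases from $1$ to $0$. It is therefore a correlation function, by P\'olya's criterion. Each example satisfies all the hypotheses of DLPZ.

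\subsection{Models with one parameter}\label{sec:one}

Let $\rho(t)=(1+|t|)^{-\alpha}$ with $\alpha<1$, and let $f\equiv1$, so that $\tilde\theta$ is the sample mean. Since $\rho(t)\le t^{-\alpha}$ for $t>0$, a direct computation gives
\begin{align*}
\frac{N}{\sigma^2}\D&=1+2\sum_{k=1}^{N-1}\Bigl(1-\frac kN\Bigr)\rho\Bigl(\frac{Nk}{N-1}\Bigr)\\
&\le1+2\int_0^N\Bigl(1-\frac xN\Bigr)x^{-\alpha}\dd x
=1+\frac{2N^{1-\alpha}}{(1-\alpha)(2-\alpha)} .
\end{align*}
According to \eqref{printed}, the left-hand side would be equivalent to the larger quantity $2N^{1-\alpha}/(1-\alpha)$. This disproves \eqref{printed} without any use of Section~\ref{sec3}. For $\alpha=1/2$ the claimed limit is $4$, whereas the true limit is $8/3$.

No rescaling of $d_\alpha(N)$ repairs the formula. For $0\le h\le1$ we have $A(h)=1-h$ if $f\equiv1$, and $A(h)=(1-3h+2h^3)/12$ if $f(t)=t$. By \eqref{unified}, the ratios $R^*_\alpha/R_\alpha$ in these two models are
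\[
\frac1{2-\alpha}\qquad\text{and}\qquad\frac{3\alpha}{(2-\alpha)(4-\alpha)},
\]
and these differ for every $\alpha<1$.

The optimal designs are affected as well. For $f\equiv1$, DLPZ deduce from \eqref{printed} that the uniform density is optimal. By Theorem~\ref{thm1}, the quantity to be minimized is $J(\phi)=\iint|s-t|^{-\alpha}\phi(s)\phi(t)\dd s\dd t$. The densities $\phi_\eta(t)=1+\eta(t^2-1/12)$ on $[-1/2,1/2]$ satisfy (C2) for small $\eta$, and
\[
\frac{\mathrm d}{\mathrm d\eta}J(\phi_\eta)\Big|_{\eta=0}=2\int_{-1/2}^{1/2}U(t)\Bigl(t^2-\frac1{12}\Bigr)\dd t,
\qquad U(t)=\frac{(\frac12+t)^{1-\alpha}+(\frac12-t)^{1-\alpha}}{1-\alpha}.
\]
Subtracting the constant $U(12^{-1/2})$ from $U$ does not change the integral. It makes the integrand negative almost everywhere, because $U$ is strictly decreasing in $|t|$. So the uniform design is not optimal. Optimal designs for criteria with singular kernels are studied by Zhigljavsky, Dette and Pepelyshev (2010) and Dette, Pepelyshev and Zhigljavsky (2013).

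\subsection{Slowly varying factors}\label{sec:svf}

Let $f\equiv1$ again, and consider first
\[
\rho(t)=(1+|t|)^{-1}\bigl(1+\ln(1+|t|)\bigr)^{-1/2},
\]
for which $\alpha=1$. Here $m(N)=2\sqrt{1+\ln(1+N)}-2\sim2\sqrt{\ln N}$, while $L(N)\ln N\sim\sqrt{\ln N}$. By Theorem~\ref{thm1}, the limit in \eqref{printed} is wrong by a factor of $2$. Our change of normalization is therefore necessary.

Next let $\rho(t)=\frac12(1+|t|)^{-1/2}+\frac12(1+|t|)^{-3/4}$, for which $\alpha=1/2$ and $R^*_\alpha=4/3$. We have $m(x)=x^{1/2}+2x^{1/4}+O(1)$ and $d(N)=N\rho(N)=\frac12N^{1/2}+\frac12N^{1/4}+O(1)$. Lemma~\ref{lem2} gives
\[
\frac N{\sigma^2}\D-2R_\alpha^*d(N)=2\int_0^1m(Nh)\dd h-\frac83d(N)+O(1)=\frac{28}{15}N^{1/4}+O(1).
\]
Thus, in the SVF family with $\alpha<1$, the remainder in \eqref{main} need not be $O(1/d(N))$.

\subsection{Comparison of the printed and the corrected formula}

We return to general models and designs. The three cases of the next theorem cover all the hypotheses of DLPZ, since (C3) and $\alpha<1$ imply $c=1$.

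\begin{theorem}\label{thm2}
Assume the conditions of Theorem~\ref{thm1}, and let $\gamma>0$.
\begin{itemize}
\item[\textup{(i)}] If $\alpha=1$ and $\rho$ is in the Cauchy or Mittag-Leffler family, then \eqref{printed} holds.
\item[\textup{(ii)}] If $\alpha=1$ and $\rho$ is in the SVF family with $\rho(t)=O(1/t)$, then \eqref{printed} holds if and only if $m(N)=L(N)\ln N+O(1)$.
\item[\textup{(iii)}] If $\alpha<1$ and $c>0$, then $R_\alpha-R_\alpha^*$ is positive definite. Hence \eqref{printed} fails for every model and every design, even with remainder $o(1)$.
\end{itemize}
\end{theorem}

\begin{proof}
Part (i) is contained in Theorem~\ref{thm1}. For the other parts, note that $R_\alpha-\kappa M^{-\alpha}W$ is non-negative definite, so that $R_\alpha$ is positive definite when $c>0$.

In case (ii), put $G=2\gamma W^{-1}R_1W^{-1}\ne0$. Theorem~\ref{thm1} states that $\sigma^{-2}N\D=m(N)G+O(1)$, whereas \eqref{printed} states that $\sigma^{-2}N\D=(L(N)\ln N)G+O(1)$. The claim follows.

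For (iii) we use the sharp Hardy--Littlewood--Sobolev inequality of Lieb (1983); see also Lieb and Loss (2001), Theorem~4.3. In dimension one it states that, for $0<\alpha<1$, $q=2/(2-\alpha)$ and $w\in L^q(\mathbb R)$,
\[
\iint\frac{w(s)w(t)}{|s-t|^\alpha}\dd s\dd t\le C_\alpha\|w\|_q^2,\qquad
C_\alpha=\pi^{\alpha-1/2}\,\frac{\Gamma((1-\alpha)/2)}{\Gamma(1-\alpha/2)} .
\]
We have $\sin\pi x\ge\pi x(1-x)$ on $[0,1]$, by the bound $\sin y\ge y-y^3/6$ on $[0,\pi/2]$ and symmetry. Writing $C_\alpha$ as a beta integral, we find
\[
C_\alpha=\int_0^1\Bigl(\frac{\pi}{\sin\pi x}\Bigr)^\alpha\dd x
\le\int_0^1\Bigl(\frac1x+\frac1{1-x}\Bigr)^\alpha\dd x
<\int_0^1\bigl(x^{-\alpha}+(1-x)^{-\alpha}\bigr)\dd x=\frac2{1-\alpha}.
\]
Take $w=(z^\top f)\phi$ with $z\ne0$. Then $\|w\|_q$ is the $L^q$ norm of $(z^\top f)\phi^{\alpha/2}$ with respect to the probability measure $\phi(t)\dd t$. Since $q<2$, it is at most the corresponding $L^2$ norm. Consequently,
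\[
z^\top R_\alpha^*z\le\frac{cC_\alpha}2\int(z^\top f(t))^2\phi(t)^{1+\alpha}\dd t
=\frac{(1-\alpha)C_\alpha}2\,z^\top R_\alpha z<z^\top R_\alpha z .
\]
As $d(N)=d_\alpha(N)$ for $\alpha<1$, the limits in \eqref{printed} and \eqref{main} are incompatible.
\end{proof}

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{2pt}\setlength{\parsep}{0pt}}
\item Bickel, P.J. and Herzberg, A.M. (1979). Robustness of design against autocorrelation in time I: Asymptotic theory, optimality for location and linear regression. \emph{Ann. Statist.} \textbf{7} 77--95.
\item Bingham, N.H., Goldie, C.M. and Teugels, J.L. (1987). \emph{Regular Variation}. Cambridge Univ. Press.
\item Dette, H., Leonenko, N., Pepelyshev, A. and Zhigljavsky, A. (2009). Asymptotic optimal designs under long-range dependence error structure. \emph{Bernoulli} \textbf{15} 1036--1056. arXiv:1001.1817.
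\item Dette, H., Pepelyshev, A. and Zhigljavsky, A. (2013). Optimal design for linear models with correlated observations. \emph{Ann. Statist.} \textbf{41} 143--176.
\item Kuipers, L. and Niederreiter, H. (1974). \emph{Uniform Distribution of Sequences}. New York: Wiley.
\item Lieb, E.H. (1983). Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities. \emph{Ann. of Math.} \textbf{118} 349--374.
\item Lieb, E.H. and Loss, M. (2001). \emph{Analysis}, 2nd ed. Providence, RI: Amer. Math. Soc.
\item Maini, L. (2024). Asymptotic covariances for functionals of weakly stationary random fields. \emph{Stochastic Process. Appl.} \textbf{170} 104297. arXiv:2305.10936.
\item Podlubny, I. (1999). \emph{Fractional Differential Equations}. San Diego: Academic Press.
\item Pukelsheim, F. (1993). \emph{Optimal Design of Experiments}. New York: Wiley.
\item Sacks, J. and Ylvisaker, D. (1966). Designs for regression problems with correlated errors. \emph{Ann. Math. Statist.} \textbf{37} 66--89.
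\item Schneider, W.R. (1996). Completely monotone generalized Mittag-Leffler functions. \emph{Expo. Math.} \textbf{14} 3--16.
\item Yajima, Y. (1988). On estimation of a regression model with long-memory stationary errors. \emph{Ann. Statist.} \textbf{16} 791--807.
\item Yajima, Y. (1991). Asymptotic properties of the LSE in a regression model with long-memory stationary errors. \emph{Ann. Statist.} \textbf{19} 158--177.
\item Zhigljavsky, A., Dette, H. and Pepelyshev, A. (2010). A new approach to optimal design for linear models with correlated observations. \emph{J. Amer. Statist. Assoc.} \textbf{105} 1093--1103.
\end{list}

\end{document}
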